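# A short proof of soundness and completeness for the linear nested sequent calculi of the modal tesseract

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lellmann and Pimentel gave cut-free linear nested sequent calculi for all extensions of monotone modal logic by the axioms C, N, P, D, T and 4. Their proof of soundness and completeness passes through auxiliary sequent calculi, cut elimination and permutation of rules. We give a direct proof that uses none of these. Soundness follows from a formula interpretation of the nestings. Completeness follows from one finite countermodel, defined in the same way for every choice of axioms. The method also proves their three other soundness and completeness theorems for linear nested sequents.

## 1. Introduction

The logic E is generated by the tautologies, modus ponens, and the rule "from A ↔ B infer □A ↔ □B". Consider the following schemata.

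| Name | Schema | Name | Schema |
|---|---|---|---|
| M | □(A∧B) → □A∧□B | D | ¬(□A ∧ □¬A) |
| C | □A∧□B → □(A∧B) | T | □A → A |
| N | □⊤ | 4 | □A → □□A |
| P | ¬□⊥ | 5 | □A ∨ □¬□A |

For a set 𝒜 of schemata, M𝒜 is E extended by M and 𝒜. It is closed under *monotonicity*: from A → B infer □A → □B. The calculus LNS(M𝒜), recalled in Section 2, has one rule for each member of 𝒜. It has weakening and contraction, but no cut.

The headline result of Lellmann and Pimentel [LP, Section 4] concerns the family they call the *modal tesseract*.

**Theorem 1.** *Let 𝒜 ⊆ {C, N, P, D, T, 4}. A formula F is a theorem of M𝒜 if and only if ⇒ F is derivable in LNS(M𝒜).*

### Previous work

The proof in [LP] is the only one I know for the whole family. It has four stages.

1. Ordinary sequent calculi are introduced, with extra rules for combinations of axioms (D4, CD, C4, CD4, K4).
2. Cut elimination is established for them. Part of it comes from the literature, notably Lavendhomme and Lucas [LL] and Indrzejczak [I]. The rest is proved in an appendix, by cases on pairs of modal rules.
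3. For completeness, each sequent rule is simulated in the nested calculus.
4. For soundness, nested derivations are normalised, using admissibility of weakening, a strengthened invertibility lemma and two permutation arguments. They are then translated back into sequent derivations.

The reason given in [LP] for this style of soundness proof is the lack of a clear formula interpretation in the non-normal case.

Semantic proofs are known for related systems. Lellmann [L] obtains an interpretation and countermodels for nested sequents for M by adding a second, normal modality to the language. Dalmonte, Lellmann, Olivetti and Pimentel [DLOP] extract countermodels from hypersequent calculi for the extensions of E by M, C, N, T, P and D, but not 4 or 5. Lahav and Avron [LA] give a general semantic criterion for cut admissibility in ordinary sequent calculi, which must then be verified for each calculus. Kogure and Kurahashi [KK] and Kopnev [Ko] prove the finite model property for several of the Hilbert systems with 4.

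### What is new

The theorem is due to [LP]. The contribution here is the proof in Sections 3 and 4, which replaces all four stages and relies on no external result. It rests on two observations.

* The ordinary nesting can be interpreted inside M𝒜 itself, so that every rule is sound on its own. Derivations need not be rearranged.
* Apart from C and N, every modal rule either *opens* a component or *moves* a formula into it. One short derivation (Lemma 4.2) combines an opening with a series of moves. This is the only use of the modal rules in the completeness proof.

The proof also gives soundness for all 128 subsets of {C, N, P, D, T, 4, 5}, and it produces finite countermodels. Being semantic, it does not give a syntactic cut-elimination procedure.

Sections 5 and 6 are not needed for Theorem 1. They prove the companion theorems of [LP] for seven logics with axiom 5, for the classical cube, and for simply dependent multimodal logics.

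Some ingredients are borrowed. Using unprovable sequents as partial valuations goes back to Schütte [Sc]; see also [LA]. Reading the ordinary nesting as a normal modality is an idea of [L]. The formula □⊤ → □A used below is suggested by Kripke's non-normal worlds [Kr]. Handling axiom 4 by passing on both A and □A is standard, and appears for neighbourhood models in [KK].

## 2. The calculi

Formulas are built from atoms with ⊥, ⊤, ¬, ∧, ∨, → and □. We write a sequent Γ ⇒ Δ as a finite multiset of *signed formulas*: +A for A in Γ, and −A for A in Δ. A comma denotes multiset union.

A *linear nested sequent*, or *list*, has one of the forms

S₁ // … // Sₙ  or  S₁ // … // Sₙ //ₘ U  (n ≥ 1).

The sequents S₁, …, Sₙ are its *ordinary* components. In G // S, the *prefix* G is a list of ordinary components. It may be empty, in which case G // S means S.

Weakening, contraction and the propositional rules may be applied in any ordinary component. The propositional rules are the axiom S, +p, −p for atoms p, and the rules "from S, V₁ and … and S, Vₖ infer S, s" given by this table.

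| s | V₁; …; Vₖ | s | V₁; …; Vₖ |
|---|---|---|---|
| +⊥ | no premiss | −⊤ | no premiss |
| +¬A | −A | −¬A | +A |
| +(A∧B) | +A, +B | −(A∧B) | −A; −B |
| +(A∨B) | +A; +B | −(A∨B) | −A, −B |
| +(A→B) | −A; +B | −(A→B) | +A, −B |

The modal rules have four shapes.

| Rule | Premiss | Conclusion |
|---|---|---|
| opening (O, U) | G // S //ₘ U | G // S, O |
| move (s, t) | G // S // U, t | G // S, s //ₘ U |
| C | G // S //ₘ U | G // S // U |
| N | G // S // U | G // S //ₘ U |

The openings and moves are as follows. The names refer to reading the rules upwards.

| Opening | O | U | Move | s | t |
|---|---|---|---|---|---|
| □R | −□A | −A | □L | +□A | +A |
| P | ∅ | ∅ | 4 | +□A | +□A |
| D | +□A | +A | 5 | −□A | −□A |
| T | any sequent | O | | | |

The calculus LNS(M𝒜) has □R, □L and the rules named in 𝒜. These are exactly the rules of [LP, Section 4], in signed notation.

## 3. Soundness

Let 𝒜 be any subset of {C, N, P, D, T, 4, 5}, and write ⊢ A if A is a theorem of M𝒜. For each formula A define a formula ■A.

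* If C ∈ 𝒜, then ■A is □⊤ → □A.
* If C ∉ 𝒜, then ■A is ⊤ when ⊢ A, and ⊥ otherwise.

**Lemma 3.1.**

(a) *If ⊢ A₁∧…∧Aₖ → B, where k ≥ 0, then ⊢ ■A₁∧…∧■Aₖ → ■B.*

(b) *⊢ ■(A → B) ∧ □A → □B.*

(c) *If C ∈ 𝒜 then ⊢ □A → ■A. If N ∈ 𝒜 then ⊢ ■A → □A.*

*Proof.* Suppose C ∈ 𝒜. For (a), the formulas □⊤ and ■A₁, …, ■Aₖ give □(⊤∧A₁∧…∧Aₖ) by C, and then □B by monotonicity. For (b), □A gives □⊤, hence □(A → B), hence □B by C and monotonicity. Part (c) is immediate.

Suppose C ∉ 𝒜. In (a), either some ■Aᵢ is ⊥, or ⊢ B and so ■B is ⊤. In (b), either ■(A → B) is ⊥ or monotonicity applies. In (c), either ■A is ⊥, or ⊢ A and so ⊢ □A by N and monotonicity. ∎

Put (+A)° = A and (−A)° = ¬A. For a sequent S, let ι(S) be the disjunction of the formulas ¬s° for s in S. The empty disjunction is ⊥. Extend ι to lists by

ι(S // H) = ι(S) ∨ ■ι(H),  ι(S //ₘ U) = ι(S) ∨ □ι(U).

**Proposition 3.2.** *If H is derivable in LNS(M𝒜), then ⊢ ι(H).*

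*Proof.* We show that for every rule, the interpretations of the premisses jointly and provably imply that of the conclusion. By (a), this property survives prefixing one ordinary component to all the lists involved. So we may assume that no component precedes those on which the rule acts.

For propositional and structural rules the implication is then a tautology. For C and N it follows from (c).

For an opening it suffices that ⊢ □ι(U) → ι(O). Up to replacement of equivalents, this formula is □A → □A for □R, and the corresponding axiom for P, D and T.

For a move we have ⊢ s° → □t°. This is trivial for □L, and it is the corresponding axiom for 4 and 5. Now ι(U, t) is equivalent to t° → ι(U). So (a) and (b) give ⊢ ■ι(U, t) → ¬s° ∨ □ι(U), as required. ∎

Since ι(−F) is equivalent to F, this proves the soundness half of Theorem 1.

## 4. Completeness

### 4.1 Worlds

This subsection uses only the propositional and structural rules, so it applies to every calculus in the paper.

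Call a sequent S *provable* if G // S is derivable for every prefix G, including the empty one. Provable sequents are closed under weakening, contraction and the propositional rules. In particular, provability depends only on the underlying set of S.

Fix a formula F such that ⇒ F is not derivable. A *world* is a maximal unprovable set of signed subformulas of F. Let W be the finite set of worlds, and write Xᶜ for W ∖ X. For a set S of signed subformulas of F, put

[S] = {w ∈ W : S ⊆ w}.

Then [S] ≠ ∅ if and only if S is unprovable. In particular [−F] ≠ ∅.

Any operator β on the subsets of W assigns a truth set ‖A‖ ⊆ W to every formula. Put ‖p‖ = {w : +p ∈ w}, interpret the Boolean connectives as usual, and put ‖□A‖ = β‖A‖.

Say that X *fits* A if [+A] ⊆ X and [−A] ⊆ Xᶜ. Call β *adequate* if βX fits □A whenever □A is a subformula of F and X fits A.

**Lemma 4.1.** *If β is adequate, then ‖A‖ fits A for every subformula A of F. Hence ‖F‖ ≠ W.*

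*Proof.* We show by induction on A that s° is true at w whenever s = ±A belongs to w. For atoms, this holds because no world contains both +p and −p. For boxed formulas it follows from adequacy. For +⊤ and −⊥ it is trivial.

In the remaining cases s has a propositional rule. Since w = w ∪ {s} is unprovable, so is some premiss w ∪ Vᵢ. By maximality Vᵢ ⊆ w. By induction t° is true at w for every t in Vᵢ, and therefore so is s°. ∎

Each axiom is true at all worlds if β satisfies the condition of the same name, for all X, Y ⊆ W.

| Name | Condition | Name | Condition |
|---|---|---|---|
| M | X ⊆ Y implies βX ⊆ βY | D | βX ∩ β(Xᶜ) = ∅ |
| C | βX ∩ βY ⊆ β(X∩Y) | T | βX ⊆ X |
| N | βW = W | 4 | βX ⊆ ββX |
| P | β∅ = ∅ | 5 | (βX)ᶜ ⊆ β((βX)ᶜ) |

The rules of E preserve truth at all worlds. So, to show that F is not a theorem of a logic, **it suffices to find an adequate operator satisfying the conditions for its axioms.**

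### 4.2 The operator

Consider LNS(M𝒜) for any 𝒜 ⊆ {C, N, P, D, T, 4, 5}, and let w be a world.

* A *start* of w is a set U such that the calculus has an opening (O, U) with O ⊆ w.
* A *bundle* of w is a set Σ in which every t has a *source* in w, meaning some s ∈ w such that the calculus has the move (s, t). We require |Σ| ≥ 1 unless N ∈ 𝒜, and |Σ| ≤ 1 unless C ∈ 𝒜.

Starts and bundles consist of signed subformulas of F. Define two monotone operators, to be thought of as a box and a diamond:

bX = {w : [Σ] ⊆ X for some bundle Σ of w},

dX = {w : [U] ⊆ X for some start U of w}.

**Lemma 4.2.** *If U is a start and Σ a bundle of the same world w, then [U] ∩ [Σ] ≠ ∅. Hence bX ∩ d(Xᶜ) = ∅ for every X.*

*Proof.* Let Σ = {t₁, …, tₖ}, with sources s₁, …, sₖ, and let (O, U) be an opening with O ⊆ w. If [U] ∩ [Σ] = ∅, then U ∪ Σ is provable. For any prefix G we can then derive, in turn:

1. G // w // U, t₁, …, tₖ, by provability with the prefix G // w.
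2. G // w, s₁, …, sₖ //ₘ U, by k moves with rule C between consecutive moves, or by rule N if k = 0.
3. G // w, s₁, …, sₖ, O, by the opening.
4. G // w, by contraction.

The size restrictions on bundles ensure that C and N are available when needed. So w is provable, a contradiction. ∎

Say that β *separates* if bX ⊆ βX and βX ∩ d(Xᶜ) = ∅ for all X. By Lemma 4.2, b itself separates.

**Lemma 4.3.** *A separating operator β is adequate, and satisfies those of N, P, T that belong to 𝒜.*

*Proof.* Let X fit A. If +□A ∈ w, then {+A} is a bundle of w, so w ∈ bX ⊆ βX. If −□A ∈ w, then {−A} is a start of w, so w ∈ d(Xᶜ) and w ∉ βX. Thus β is adequate.

(N) The empty set is a bundle of every world. So bW = W, and βW = W.

(P) The empty set is a start of every world. So dW = W, and β∅ = ∅.

(T) Each world w is a start of itself, and [w] = {w} by maximality. So Xᶜ ⊆ d(Xᶜ), and βX ⊆ X. ∎

**Lemma 4.4.** *The operator b satisfies those of C, 4, D that belong to 𝒜.*

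*Proof.* (C) The union of two bundles Σ, Σ′ of w is a bundle of w, and [Σ ∪ Σ′] = [Σ] ∩ [Σ′].

(4) Let Σ be a bundle of w with [Σ] ⊆ X. Choose one source in w for each member of Σ, and let Σ′ be the set of chosen sources. Since 4 ∈ 𝒜, the calculus has the move (s, s) whenever it has a move (s, t). Also |Σ′| ≤ |Σ|, and Σ′ is empty only if Σ is. So Σ′ is a bundle of w. Every world that includes Σ′ has Σ as a bundle. Hence [Σ′] ⊆ bX, and w ∈ bbX.

(D) Let w ∈ bX ∖ X, and take a bundle Σ of w with [Σ] ⊆ X. Then some t ∈ Σ is not in w. Only □L changes the formula it moves, so t = +A with +□A ∈ w. By rule D, {t} is a start of w.

* If C ∉ 𝒜, then Σ = {t}, so w ∈ dX.
* If C ∈ 𝒜, then w ∈ dW, so w ∉ b∅, whereas bX ∩ b(Xᶜ) ⊆ b∅.

In either case w ∉ b(Xᶜ). Hence bX ∩ b(Xᶜ) ⊆ X. By symmetry this intersection also lies in Xᶜ, so it is empty. ∎

If 5 ∉ 𝒜, then b is adequate and satisfies M and every condition in 𝒜. So F is not a theorem of M𝒜. **This completes the proof of Theorem 1.** ∎

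*Remark.* By Lemma 4.1, no world contains both +A and −A. So the countermodel has at most 3ⁿ worlds, where n is the number of subformulas of F. Also, rules were applied only at the right end of a list. The same proof therefore gives completeness of the *end-active* variants of [LP]. Both comments apply to the next two sections as well.

## 5. Axiom 5

**Theorem 2.** *Let 5 ∈ 𝒜 ⊆ {C, N, P, D, 4, 5}, and suppose that 4 ∈ 𝒜 if C ∈ 𝒜 or D ∈ 𝒜. Then F is a theorem of M𝒜 if and only if ⇒ F is derivable in LNS(M𝒜).*

This covers the seven logics M5, MP5, M45, MP45, MD45, K45 and KD45, which [LP] treats by cut elimination, building on [I] and [Sh].

*Proof.* Soundness is Proposition 3.2. For completeness we continue with the notation of Section 4.

By the hypothesis on 𝒜, every opening (O, U) either has O = U = ∅, or has O = {s} where (s, s) is a move. Hence [U] ≠ ∅ for every start U: either U is empty, or Lemma 4.2 applies to U and the bundle O.

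We may therefore **count ∅ as a bundle of every world**, and redefine b accordingly. Lemma 4.2 remains true, and the proofs of Lemmas 4.3 and 4.4 are unchanged.

If w ∈ dX through the opening (O, U), then O is now always a bundle of w, and [O] ⊆ dX. Thus

dX ⊆ b dX.  (1)

By Lemma 4.3, it suffices to find a monotone separating operator β that satisfies those of C, D, 4, 5 that belong to 𝒜.

**Case 1: 4 ∉ 𝒜.** Then C, D ∉ 𝒜. Put βX = (d(Xᶜ))ᶜ. This is monotone, and it separates by Lemma 4.2. By (1), the set Y = (βX)ᶜ satisfies Y ⊆ bY ⊆ βY, which is condition 5.

**Case 2: 4, C ∈ 𝒜.** Let m(w) be the set of signed boxed formulas in w. It is a bundle of w. The starts and bundles of w depend only on m(w), and increase with it.

For each w choose a world w′ such that m(w′) includes m(w) and is maximal in {m(v) : v ∈ W}. Put

βX = {w : w′ ∈ bX}.

If w belongs to bX or to d(Xᶜ), then w′ belongs to the same set. So β separates. It inherits M, C and, where required, D from b.

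If v ∈ [m(w′)], then m(v′) = m(v) = m(w′) by maximality. So v ∈ βX if and only if w ∈ βX. Let Y be whichever of βX and (βX)ᶜ contains w. Then [m(w′)] ⊆ Y, so w′ ∈ bY and w ∈ βY. This proves 4 and 5.

**Case 3: 4 ∈ 𝒜 and C ∉ 𝒜.** Call Y *closed* if dY ⊆ Y, and *open* if Yᶜ is closed. Since d is monotone, intersections of closed sets are closed and unions of open sets are open. So each X has a least closed superset cl X and a greatest open subset int X. An open set disjoint from X is also disjoint from cl X.

By Lemma 4.2, Y is open whenever Y ⊆ bY. So every bX is open by Lemma 4.4, and every dX is open by (1).

*The closure of an open set Y is open.* Indeed, Z = Y ∪ d(cl Y) is open and lies between Y and cl Y. It is closed because dZ ⊆ d(cl Y) ⊆ Z. So Z = cl Y.

It follows that *disjoint open sets have disjoint closures*. For if Y and Z are open and disjoint, then Y misses the open set cl Z, and hence so does cl Y.

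Now put

γX = bX ∪ int X,  βX = cl γX.

The operator β is monotone, and Y ⊆ βY for every open Y. Since γX is open, both βX and its complement are open. This gives 4 and 5.

The open set d(Xᶜ) misses bX by Lemma 4.2. It misses int X because it lies in cl(Xᶜ). So it misses γX, and hence βX. Thus β separates.

Finally, let D ∈ 𝒜. Since C ∉ 𝒜, the proof of Lemma 4.4(D) shows that bX ⊆ X ∪ dX. Hence γX ⊆ X ∪ dX. As γ(Xᶜ) misses dX, the intersection γX ∩ γ(Xᶜ) lies in X, and by symmetry in Xᶜ. So these two open sets are disjoint, and therefore so are their closures βX and β(Xᶜ). ∎

## 6. The other two families

### 6.1 The classical cube

Let 𝒜 ⊆ {M, C, N}, and let ⊢ now refer to the extension E𝒜 of E by 𝒜. In the calculus LNS(E𝒜) of [LP, Section 3.2], a list may end in S //ₑ (U; V) instead of S //ₘ U. Propositional and structural rules apply in ordinary components. The modal rules are □R, □L and those named in 𝒜. We omit the prefix G.

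| Rule | Premisses | Conclusion |
|---|---|---|
| □R | S //ₑ (−B; +B) | S, −□B |
| □L | S // U, +A and S // V, −A | S, +□A //ₑ (U; V) |
| C | S //ₑ (U, +A; V) and S // V, −A | S, +□A //ₑ (U; V) |
| M | S //ₑ (U; V, +⊥) | S //ₑ (U; V) |
| N | S // −B | S, −□B |

**Theorem 3.** *F is a theorem of E𝒜 if and only if ⇒ F is derivable in LNS(E𝒜).*

*Proof. Soundness.* Call a sequent S *valid* if ⊢ ι(S). A *witness* for a list ending in S //ₑ (U; V) is a finite, possibly empty, set of formulas Z₁, …, Zᵣ such that ⊢ ι(S) ∨ □Z₁ ∨ … ∨ □Zᵣ and, for each i,

⊢ Zᵢ ∨ ι(V)  and  ⊢ Zᵢ ∧ ι(V) → ι(U).

Call a list *good* if it has a valid ordinary component or a witness. It suffices to show that every rule preserves goodness.

Consider a propositional or structural rule with good premisses. If some premiss is good for a reason not involving the active component, so is the conclusion. If the active component is valid in all premisses, it is valid in the conclusion. Otherwise the active component directly precedes //ₑ, and each premiss has a witness (the empty one, if that component is valid). The union of these is a witness for the conclusion.

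For a modal rule, the conclusion is good if a component of G // S is valid. Assume that none is.

* □R: each Zᵢ is provably equivalent to B, so S, −□B is valid.
* N: we have ⊢ B, hence ⊢ □B, so S, −□B is valid.
* □L: we have ⊢ A → ι(U) and ⊢ A ∨ ι(V), so {A} is a witness.
* C: we have ⊢ A ∨ ι(V). In a witness for the first premiss, replace each Zᵢ by Zᵢ ∧ A and use axiom C.
* M: a witness for the premiss satisfies ⊢ Zᵢ → ι(U). Replace each Zᵢ by Zᵢ ∨ ¬ι(V) and use monotonicity.

*Completeness.* Use Section 4.1, and define bundles as before with (+□A, +A) as the only move. Following the idea of bi-neighbourhood models [DON], put w ∈ βX if some bundle Σ of w satisfies

* [Σ] ⊆ X, and
* unless M ∈ 𝒜, X ∩ [−A] = ∅ for every +A ∈ Σ.

If M ∈ 𝒜, then β is monotone. Conditions C and N, where required, follow from unions of bundles and from the empty bundle.

For adequacy, let X fit B. If +□B ∈ w, the bundle {+B} shows that w ∈ βX. Suppose that −□B ∈ w, but w ∈ βX through Σ = {+A₁, …, +Aₖ}. Then [Σ] ∩ [−B] = ∅, so Σ, −B is provable.

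Put V = {+B, +⊥} if M ∈ 𝒜, and V = {+B} otherwise. Each sequent V, −Aᵢ is provable. In the first case it is an axiom, and in the second [+B] ∩ [−Aᵢ] = ∅.

If k = 0, rule N derives G // w, −□B. If k ≥ 1, rule □L and k−1 uses of C derive

G // w, +□A₁, …, +□Aₖ //ₑ (−B; V),

to which we apply M, if present, and then □R. In either case contraction gives G // w for every G, a contradiction. ∎

### 6.2 Simply dependent multimodal logics

Let (I, ≼) be a finite partial order. For each i ∈ I let Λᵢ be an extension of K by some of ¬□⊥, T and 4. Call i *serial*, *reflexive* or *transitive* if Λᵢ proves the respective axiom. The logic Λ has the axioms and rules of Λᵢ for each modality □ᵢ, together with □ᵢA → □ⱼA for j ≼ i.

As in [LP, Section 3.1], the sets of serial, reflexive and transitive indices are assumed upward closed. For the first two sets this is a normalisation that does not change Λ. For the third it is their hypothesis "transitive-closed".

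The calculus LNS(Λ) has a nesting //ʲ for each j ∈ I, and all components are ordinary. Of its modal rules, the first two apply at the end of a list and the others anywhere.

| Premiss | Conclusion | Condition |
|---|---|---|
| S //ʲ −A | S, −□ⱼA | |
| S //ʲ +A | S, +□ᵢA | j ≼ i, j serial |
| S //ʲ U, +A | S, +□ᵢA //ʲ U | j ≼ i |
| S //ʲ U, +□ᵢA | S, +□ᵢA //ʲ U | j ≼ i, i transitive |
| S, +A | S, +□ᵢA | i reflexive |

In the arXiv version of [LP], the side condition of the second rule asks for i, rather than j, to be serial. This is a misprint. With Λⱼ = K and Λᵢ = KD it would derive the non-theorem ¬(□ᵢ⊤ ∧ □ⱼ⊥), and the completeness proof there uses the rule only for serial j.

**Theorem 4.** *F is a theorem of Λ if and only if ⇒ F is derivable in LNS(Λ).*

*Proof. Soundness.* As in [LP], put ι(S //ʲ H) = ι(S) ∨ □ⱼι(H). Each □ⱼ is normal, so the argument of Proposition 3.2 applies. The first rule is immediate. The others use, in order, the theorems

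□ᵢA → ¬□ⱼ¬A,  □ᵢA → □ⱼA,  □ᵢA → □ⱼ□ᵢA,  □ᵢA → A.

*Completeness.* Use Section 4.1, with prefixes carrying arbitrary indices and with one operator for each modality. Put

Σⱼ(w) = {+A : +□ᵢA ∈ w, j ≼ i} ∪ {+□ᵢA ∈ w : j ≼ i, i transitive}.

Let w Rⱼ v mean Σⱼ(w) ⊆ v, and let βⱼX = {w : [Σⱼ(w)] ⊆ X} be the Kripke box of Rⱼ.

If −□ⱼB ∈ w, then Σⱼ(w), −B is unprovable. Otherwise the third and fourth rules, followed by the first rule and contraction, would prove w as in Lemma 4.2. If +□ⱼB ∈ w, then +B ∈ Σⱼ(w). So βⱼ is adequate. It remains to check the frame conditions.

* If j ≼ i, then Σᵢ(w) ⊆ Σⱼ(w), so Rⱼ ⊆ Rᵢ.
* Let j be serial. If Σⱼ(w) is empty, then w Rⱼ w. Otherwise w contains some +□ᵢA with j ≼ i. The derivation just described, with the second rule in place of the first, shows that Σⱼ(w), +A is unprovable. So Rⱼ is serial.
* If j is reflexive, so is every i above j. The last rule and maximality give Σⱼ(w) ⊆ w, so Rⱼ is reflexive.
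* If j is transitive, so is every i above j. Then w Rⱼ v implies Σⱼ(w) ⊆ Σⱼ(v), so Rⱼ is transitive.

Thus every theorem of Λ is true at all worlds, while F is not. ∎
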